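\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\gm}{\Gamma}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\newcommand{\lv}[1]{\overleftarrow{#1}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cala}{\mathcal A}
\newcommand{\XX}{\mathfrak X}

\begin{document}
\title{\bf A short proof of the universal lifting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the universal lifting theorem of
Iglesias Ponte, Laurent-Gengoux and Xu. The theorem identifies the
multiplicative multivector fields on an $\alpha$-connected and $\alpha$-simply
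connected Lie groupoid with the multi-differentials on its Lie algebroid. We
lift a multi-differential by solving a pointwise linear equation and then
integrating a closed vector-valued $1$-form along the fibers of the groupoid.
The proof uses neither path spaces, nor cotangent groupoids, nor the
integration of Lie algebroid morphisms. The integration of quasi-Lie
bialgebroids follows at once.
\end{abstract}

\tableofcontents

\section{Introduction}

A Lie bialgebroid \cite{MX94}, or more generally a quasi-Lie bialgebroid
\cite{Roy}, can be described by a derivation of the Gerstenhaber algebra
$\gm(\wedge^\bullet A)$ of a Lie algebroid $A$. In order to integrate such
structures, Iglesias Ponte, Laurent-Gengoux and Xu \cite{ILX} considered
derivations of all degrees. A \emph{$k$-differential} on $A$ is a linear
operator $\delta:\gm(\wedge^\bullet A)\to\gm(\wedge^{\bullet+k-1}A)$ such that
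\begin{equation}\label{eq:diff}
\begin{aligned}
\delta(P\wedge Q)&=\delta P\wedge Q+(-1)^{p(k-1)}P\wedge\delta Q,\\
\delta[P,Q]&=[\delta P,Q]+(-1)^{(p-1)(k-1)}[P,\delta Q],
\end{aligned}
\end{equation}
where $p$ is the degree of $P$. We write $\cala_k$ for the space of
$k$-differentials, $k\geq0$. The graded commutator makes $\oplus_k\cala_k$ a
graded Lie algebra. Its global counterpart is the space
$\oplus_k\XX^k_{mult}(\gm)$ of multiplicative multivector fields on a Lie
groupoid $\gm$, with the Schouten bracket. The two are related by the main
result of \cite{ILX}.

\begin{quote}
{\bf Universal lifting theorem.} Let $A$ be the Lie algebroid of a Lie groupoid
$\gm\toto M$ whose $\alpha$-fibers are connected and simply connected. The
formula
\begin{equation}\label{eq:main}
[\Pi,\rv P]=\rv{\delta P},\qquad P\in\gm(\wedge^\bullet A),
\end{equation}
defines an isomorphism of graded Lie algebras $\Pi\mapsto\delta$ from
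$\oplus_k\XX^k_{mult}(\gm)$ onto $\oplus_k\cala_k$.
\end{quote}

The theorem unifies earlier results on Lie groups \cite{LW}, on groupoid
cocycles ($k=0$) \cite{WX}, on multiplicative vector fields ($k=1$)
\cite{MX98,MM} and on Lie bialgebroids \cite{MX00}.

The proof in \cite{ILX} presents $\gm$ as a quotient of the Banach manifold of
$A$-paths \cite{CF,CrF}, and shows that a multivector field built on the path
space descends to this quotient. Bursztyn and Cabrera \cite[Section 6]{BC} found
a finite-dimensional proof, the simplest earlier one that we know. They regard a
$k$-vector field as a function on the groupoid $\oplus^kT^*\gm$, whose Lie
algebroid is identified with $\oplus^kT^*A$. They encode $\delta$ as a linear
multivector field on $A$, verify by a local computation that it gives a cocycle
on this Lie algebroid, and apply Lie's second theorem. Bursztyn and Drummond
\cite{BD} extended the method to arbitrary tensors.

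Here we stay on $\gm$ and treat (\ref{eq:main}) as an equation for $\Pi$. When
$P$ is a function, the equation involves no derivatives of $\Pi$. It is solved
by linear algebra, and it determines $\Pi$ up to a $k$-vector field tangent to
the $\alpha$-fibers. The main observation is that, once this is done, the error
in (\ref{eq:main}) for $P\in\gm(A)$ is also tangent to the $\alpha$-fibers.
Left translation therefore turns the error into a $1$-form on each
$\beta$-fiber with values in a \emph{fixed vector space}, and (\ref{eq:diff})
says that this form is closed. Subtracting a primitive solves (\ref{eq:main}).
The constant of integration is fixed by asking that $M$ be coisotropic, and the
solution is then multiplicative. Apart from the Leibniz and Jacobi identities,
all that is needed is the flow of a vector field, the Poincar\'e lemma and the
triviality of coverings of a simply connected space.

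Several ingredients have earlier sources. Integrating a closed $1$-form is the
classical way to integrate a cocycle, and for Lie groups or for $k=0$ our
construction reduces to it (compare \cite{LW,WX}). The coisotropic calculus is
due to Weinstein \cite{W88}, and was extended to multivector fields in
\cite{ILX}. The criterion for multiplicativity in Proposition \ref{prop:crit}
is known. It is a form of \cite[Corollary 3.14]{BD}, which sharpens
\cite[Theorem 2.19]{ILX} and goes back to the study of affine multivector
fields in \cite{MX00}; see also \cite{LLS}. We prove it directly, deriving
right-invariance by a multivector version of the argument in
\cite[Proposition 3.7]{MX98}. A different reduction to cocycles with values in
$\wedge^kA$, on the jet groupoid, appears in \cite{CLL}. We have not found the
construction of Section \ref{sec:lift} in the literature. No result of these
papers is used in the proofs below.

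We close with notation. The product $gh$ is defined when $\beta(g)=\alpha(h)$,
and $M$ is identified with the submanifold of units. The manifold $\gm$ need not
be Hausdorff, but $M$ and the fibers are. Inversion exchanges the
$\alpha$-fibers with the $\beta$-fibers, so the hypotheses of the theorem hold
for both. We take $A=\ker\beta_*|_M$. The \emph{right-invariant} multivector
fields are the fields $\rv P(g)=(R_g)_*P(\alpha(g))$ with
$P\in\gm(\wedge^\bullet A)$; in particular $\rv f=\alpha^*f$ for
$f\in C^\infty(M)$. The map $P\mapsto\rv P$ is injective and preserves wedge
products and brackets. Left-invariant vector fields are tangent to the
$\alpha$-fibers and commute with the right-invariant ones. The signs in the
Schouten bracket are such that, for a $k$-vector field $\Pi$, the operator
$[\Pi,\cdot\,]$ satisfies (\ref{eq:diff}), and
\[
[V,\Pi]=-[\Pi,V]=\Lie_V\Pi,\qquad
[f,\Pi]=(-1)^k[\Pi,f]=-i_{df}\Pi
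\]
for a vector field $V$ and a function $f$.

\section{Multiplicative multivector fields}\label{sec:mult}

\subsection{Coisotropic calculus}

Let $S$ be a submanifold of a manifold $N$, and let $W$ be a $k$-vector field on
$N$. We say that $S$ is \emph{coisotropic for $W$ at} $p\in S$ if
$W(\xi^1,\dots,\xi^k)=0$ for all covectors $\xi^i$ conormal to $S$ at $p$. For
$k=0$ this means $W(p)=0$. Let $I(S)$ be the space of multivector fields for
which $S$ is coisotropic at every point. The vector fields in $I(S)$ are those
tangent to $S$.

\begin{lem}\label{lem:cois}
\begin{itemize}
\item[i)] $I(S)$ is closed under the Schouten bracket.
\item[ii)] Let $V\in I(S)$ be a vector field with $[W,V]\in I(S)$. If $S$ is
coisotropic for $W$ at one point of an integral curve of $V$ in $S$, then it is
so at every point of that curve.
\end{itemize}
\end{lem}

\begin{proof}
i) In coordinates $(s^i,t^a)$ with $S=\{t=0\}$, the space $I(S)$ is the ideal of
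the exterior algebra generated by the $t^a$ and the $\partial/\partial s^i$.
These generators have zero brackets with one another, so the Leibniz rule gives
the claim.

ii) The local flow $\phi_\tau$ of $V$ preserves $S$, hence also its conormal
bundle. For $\xi^1,\dots,\xi^k$ conormal at a point of the curve,
\[
\frac{d}{d\tau}(\phi_\tau^*W)(\xi^1,\dots,\xi^k)
=(\phi_\tau^*\Lie_VW)(\xi^1,\dots,\xi^k)=0 .
\]
Thus the property is locally constant along the curve.
\end{proof}

\subsection{A criterion for multiplicativity}

Let $\Lambda=\{(g,h,gh)\}\subset\gm^3$ be the graph of the multiplication. To a
$q$-vector field $Q$ on $\gm$ we attach two $q$-vector fields on $\gm^3$:
\[
Q^{123}=Q\oplus Q\oplus(-1)^{q+1}Q,\qquad
Q^{13}=Q\oplus 0\oplus(-1)^{q+1}Q .
\]
On covectors $(\mu^i,\nu^i,-\gamma^i)$, $i=1,\dots,q$, they take the values
$Q(\mu)+Q(\nu)-Q(\gamma)$ and $Q(\mu)-Q(\gamma)$ respectively, where $Q(\mu)$
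stands for $Q(\mu^1,\dots,\mu^q)$. Brackets are computed factor by factor, so
\begin{equation}\label{eq:br}
[\Pi^{123},Q^{123}]=[\Pi,Q]^{123},\qquad
[\Pi^{123},Q^{13}]=[\Pi,Q]^{13}.
\end{equation}

\begin{defn}[\cite{ILX}]
A multivector field $\Pi$ on $\gm$ is \emph{multiplicative} if
$\Pi^{123}\in I(\Lambda)$.
\end{defn}

Right-invariance has a description of the same kind.

\begin{lem}\label{lem:right}
A multivector field $Q$ on $\gm$ is right-invariant if and only if
$Q^{13}\in I(\Lambda)$.
\end{lem}

\begin{proof}
At $(g,h,gh)$, the vectors tangent to $\Lambda$ with zero middle component are
the $(v,0,(R_h)_*v)$ with $v\in\ker\beta_*$. Hence two covectors
$\mu\in T^*_g\gm$ and $\gamma\in T^*_{gh}\gm$ can be completed to a conormal
covector $(\mu,\nu,-\gamma)$ exactly when
\begin{equation}\label{eq:pair}
\mu=\gamma\circ(R_h)_*\quad\text{on }\ker\beta_* .
\end{equation}
So $Q^{13}\in I(\Lambda)$ means that $Q(\mu)=Q(\gamma)$ whenever all the pairs
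$(\mu^i,\gamma^i)$ satisfy (\ref{eq:pair}). This holds if $Q$ is
right-invariant. Conversely, suppose that it holds. Every $\mu$ and every
$\gamma$ occur in some pair (\ref{eq:pair}). Keeping the $\gamma^i$ fixed, we
see that $Q(\mu)$ depends only on the restrictions of the $\mu^i$ to
$\ker\beta_*$. Thus $Q$ is tangent to the $\beta$-fibers, and the condition
becomes $Q(gh)=(R_h)_*Q(g)$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\gm$ be $\alpha$-connected. A $k$-vector field $\Pi$ on $\gm$ is
multiplicative if and only if
\begin{itemize}
\item[a)] $[\Pi,\rv P]$ is right-invariant for every
$P\in\gm(\wedge^\bullet A)$, and
\item[b)] $M$ is coisotropic for $\Pi$.
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{eq:br}) and Lemma \ref{lem:right}, condition a) is equivalent to
\begin{equation}\label{eq:a}
[\Pi^{123},\rv P^{13}]\in I(\Lambda)\quad\text{for all }P.
\end{equation}
Since $\rv P^{13}\in I(\Lambda)$, Lemma \ref{lem:cois} i) shows that every
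multiplicative $\Pi$ satisfies (\ref{eq:a}). It remains to prove that, given
(\ref{eq:a}), multiplicativity is equivalent to b).

First take $P=X\in\gm(A)$. If $g_\tau$ is an integral curve of $\rv X$, then
$(g_\tau,h,g_\tau h)$ is an integral curve of $\rv X^{13}$ in $\Lambda$. The
fields $\rv X$ span the tangent spaces of the connected $\beta$-fibers, so
finitely many of their integral curves join any $g$ to the unit $\beta(g)$. By
Lemma \ref{lem:cois} ii), $\Pi$ is therefore multiplicative if and only if
$\Lambda$ is coisotropic for $\Pi^{123}$ at the points $(x,h,h)$ with
$x=\alpha(h)$.

At such a point, the tangent space of $\Lambda$ is spanned by the vectors
$(\alpha_*v,v,v)$ with $v\in T_h\gm$ and $(a,0,(R_h)_*a)$ with $a\in A_x$. The
conormal space is spanned by covectors of two types:
\begin{itemize}
\item[(I)] $d(\rv f^{13})=(\alpha^*df,\,0,\,-\alpha^*df)$, where
$f\in C^\infty(M)$;
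\item[(II)] $(\mu,\nu,-\nu)$, where $\mu|_{T_xM}=0$ and
$\mu|_{A_x}=\nu\circ(R_h)_*$.
\end{itemize}
Indeed, both types are conormal. From any conormal $(\mu,\nu,-\gamma)$ we can
subtract a covector of type (I) so as to obtain $\mu|_{T_xM}=0$, and pairing
with the tangent vectors above shows that the result is of type (II).

The contraction of $\Pi^{123}$ with a covector of type (I) is
$\pm[\Pi^{123},\rv f^{13}]$, which vanishes on conormal covectors by
(\ref{eq:a}). On $k$ covectors of type (II), the value of $\Pi^{123}$ is
$\Pi(\mu)+\Pi(\nu)-\Pi(\nu)=\Pi(\mu)$, and each $\mu^i$ can be any covector
conormal to $M$ at $x$. Hence $\Lambda$ is coisotropic for $\Pi^{123}$ at
$(x,h,h)$ if and only if $M$ is coisotropic for $\Pi$ at $x$.
\end{proof}

\subsection{From multivector fields to differentials}

For $\Pi\in\XX^k_{mult}(\gm)$, Proposition \ref{prop:crit} a) allows us to
define $\delta_\Pi$ by $\rv{\delta_\Pi P}=[\Pi,\rv P]$. This is a
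$k$-differential, because $[\Pi,\cdot\,]$ satisfies (\ref{eq:diff}). By
(\ref{eq:br}) and Lemma \ref{lem:cois} i), the bracket of two multiplicative
fields is multiplicative. The graded Jacobi identity gives
\[
\delta_{[\Pi,\Pi']}
=\delta_\Pi\delta_{\Pi'}-(-1)^{(k-1)(l-1)}\delta_{\Pi'}\delta_\Pi
\]
for $\Pi'\in\XX^l_{mult}(\gm)$. Thus $\Pi\mapsto\delta_\Pi$ is a homomorphism of
graded Lie algebras, and the universal lifting theorem takes the following form.

\begin{them}\label{thm:main}
If $\gm$ is $\alpha$-connected and $\alpha$-simply connected, then the
homomorphism $\oplus_k\XX^k_{mult}(\gm)\to\oplus_k\cala_k$,
$\Pi\mapsto\delta_\Pi$, is bijective.
\end{them}

By Proposition \ref{prop:crit}, the preimages of $\delta\in\cala_k$ are exactly
the solutions of (\ref{eq:main}) for which $M$ is coisotropic. In the next
section we show that there is exactly one such solution.

\section{Solving the lifting equation}\label{sec:lift}

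Fix a $k$-differential $\delta$. For a $k$-vector field $\Pi$ on an open subset
of $\gm$, the error in (\ref{eq:main}) is
\[
D_\Pi P=\rv{\delta P}-[\Pi,\rv P].
\]
Both $\delta$ and $[\Pi,\cdot\,]$ satisfy (\ref{eq:diff}), so $D=D_\Pi$
satisfies
\begin{equation}\label{eq:D}
\begin{aligned}
D(P\wedge Q)&=DP\wedge\rv Q+(-1)^{p(k-1)}\rv P\wedge DQ,\\
D[P,Q]&=[DP,\rv Q]+(-1)^{(p-1)(k-1)}[\rv P,DQ].
\end{aligned}
\end{equation}
By the first identity, $\Pi$ solves (\ref{eq:main}) as soon as $D_\Pi$ vanishes
on functions and on sections of $A$. We treat these two conditions in turn.

\subsection{The equation on functions}

Put $K=\wedge^k\ker\alpha_*\subset\wedge^kT\gm$. Its elements are the
$k$-vectors whose contractions with all the $\alpha^*df$ vanish. The condition
that $D_\Pi f=0$ for all $f\in C^\infty(M)$ says that $\Pi$ takes values in the
sets
\[
E_g=\big\{w\in\wedge^kT_g\gm \;\big|\;
i_{\alpha^*df}\,w=(-1)^{k-1}\rv{\delta f}(g)\ \text{ for all }f\big\}.
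\]

\begin{lem}\label{lem:E}
The sets $E_g$ form a smooth affine bundle $E\to\gm$ modeled on $K$. For each
$x\in M$ there is exactly one $w_x\in E_x$ for which $M$ is coisotropic at $x$,
and $w_x$ depends smoothly on $x$.
\end{lem}

\begin{proof}
A nonempty $E_g$ is a coset of $K_g$, so for the first claim we need only find
smooth local sections. Take coordinates $x^i$ on $M$ and complete their
pullbacks by $\alpha$ to coordinates $(x^i,y^a)$ on $\gm$. Put
$r^i=(-1)^{k-1}\rv{\delta x^i}$. Since $\delta$ is a derivation,
$\delta f=\sum_i(\partial f/\partial x^i)\,\delta x^i$, and the system to be
solved is $i_{dx^j}\Pi=r^j$ for all $j$. Applying $\delta$ to $[x^i,x^j]=0$
gives
\[
i_{dx^j}r^i+i_{dx^i}r^j=0 .
\]
The same relation holds for the components $r^i_m$ of degree $m$ in the vectors
$\partial_i=\partial/\partial x^i$. Therefore
\[
i_{dx^j}\sum_i\partial_i\wedge r^i_m
=r^j_m+\sum_i\partial_i\wedge i_{dx^i}r^j_m=(m+1)\,r^j_m ,
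\]
and $\sum_{i,m}\frac1{m+1}\,\partial_i\wedge r^i_m$ is a solution.

Since $T_x\gm=T_xM\oplus\ker\alpha_*$, the projection to
$\wedge^k(T_x\gm/T_xM)$ is bijective on $K_x$, hence also on $E_x$. The element
$w_x$ is the preimage of zero under this smooth isomorphism of affine bundles
over $M$.
\end{proof}

\subsection{The equation on sections}

Left translation by $g$ identifies $K_{\beta(g)}$ with $K_g$. On the fiber
$\beta^{-1}(x)$, a section $u$ of $K$ thus becomes a function with values in the
fixed vector space $K_x$. We write $d_\beta$ for the de Rham differential along
the $\beta$-fibers. Since $\rv X$ commutes with left-invariant fields, expanding
$u$ in a left-invariant frame gives
\begin{equation}\label{eq:lie}
[\rv X,u]=d_\beta u\,(\rv X),\qquad X\in\gm(A).
\end{equation}

\begin{lem}\label{lem:key}
Let $\Pi$ be a smooth local section of $E$. The formula
$\omega_\Pi(\rv X)=D_\Pi X$ defines a smooth $K$-valued $1$-form along the
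$\beta$-fibers. It satisfies
\begin{equation}\label{eq:omega}
d_\beta\,\omega_\Pi=0,\qquad \omega_{\Pi+u}=\omega_\Pi+d_\beta u
\end{equation}
for every smooth local section $u$ of $K$.
\end{lem}

\begin{proof}
Here $D=D_\Pi$ vanishes on functions. For $f\in C^\infty(M)$ and
$X,Y\in\gm(A)$, the identities (\ref{eq:D}) give
\begin{align*}
D(fX)&=\rv f\,DX,\\
0=D[X,f]&=[DX,\rv f\,],\\
D[X,Y]&=[\rv X,DY]-[\rv Y,DX].
\end{align*}
The first line shows that $\omega_\Pi$ is a well-defined $1$-form, and the second
that it takes values in $K$. By (\ref{eq:lie}), the third says that it is
closed. Finally $D_{\Pi+u}X=D_\Pi X+[\rv X,u]$, which is the second formula in
(\ref{eq:omega}).
\end{proof}

\subsection{Integration along the fibers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that there is exactly one smooth section $\Pi$ of $E$ with
$\omega_\Pi=0$ and $\Pi(x)=w_x$ for all $x\in M$.

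Cover $\gm$ by open sets $O\cong U\times B$, where $U\subset M$ is open, $B$ is a
ball, $\beta$ is the projection to $U$, and $E|_O$ has a smooth section $\Pi_0$.
By the Poincar\'e lemma with parameters, $\omega_{\Pi_0}=d_\beta u$ for a smooth
$u$. Then $\Pi_O=\Pi_0-u$ satisfies $\omega_{\Pi_O}=0$. By (\ref{eq:omega}), a
smooth local section of $E$ solves $\omega_\Pi=0$ if and only if its difference
with each $\Pi_O$ is locally constant along the $\beta$-fibers. In particular,
this is true of the differences $\Pi_O-\Pi_{O'}$.

Over a fiber $\beta^{-1}(x)$, the graphs of the sections $\Pi_O+c$, $c\in K_x$,
are therefore the local sheets of a covering space with underlying set
$E|_{\beta^{-1}(x)}$. The fiber is connected and simply connected, so this
covering has exactly one section through $w_x$. As $x$ varies, these sections
define a section $\Pi$ of $E$ over $\gm$. It is the only possible solution, and
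it is a solution provided that it is smooth.

On $O$ we have $\Pi=\Pi_O+c\circ\beta$ for some section $c$ of $K|_U$. So $\Pi$
is smooth near a point of $\{x\}\times B$ if and only if $c$ is smooth near $x$.
It follows that the points near which $\Pi$ is smooth form an open and closed
subset of each $\beta$-fiber. This subset contains the unit $x$: if $x\in O$,
then $c(y)=w_y-\Pi_O(y)$ for $y\in M$ near $x$. Since the fibers are connected,
$\Pi$ is smooth everywhere.
\end{proof}

\begin{rmk}
If $\gm$ is Hausdorff, the last step can be replaced by a formula. A partition
of unity gives a global section $\Pi_0$ of $E$ for which $M$ is coisotropic, and
the lift of $\delta$ is
\[
\Pi(g)=\Pi_0(g)-(L_g)_*\int_{\beta(g)}^{g}\omega_{\Pi_0},
\]
where the integral is taken along any path in the $\beta$-fiber of $g$. For a
Lie group one can take $\Pi_0=0$.
\end{rmk}

\begin{rmk}
Our definition (\ref{eq:diff}) is the one with which the theorem is stated in
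the introduction of \cite{ILX}. In \cite[Definition 2.23]{ILX}, compatibility
with the bracket is imposed only on pairs of sections of $A$. For
$k\leq\operatorname{rank}A$ this is equivalent, by the Leibniz rule. For
$k=\operatorname{rank}A+1$ the full condition (\ref{eq:diff}) is needed. For
example, on $A=T\mathbb R$ the maps $\delta f=f'\partial_x$ and $\delta X=0$
satisfy the weaker condition with $k=2$. They have no lift, since
(\ref{eq:main}) would give $[[\Pi,\rv x],\rv x]=1$, contradicting the
skew-symmetry of $\Pi$.
\end{rmk}

\section{Application to quasi-Poisson groupoids}

For completeness we deduce the integration theorem for quasi-Lie bialgebroids,
along the lines of \cite{ILX}. Given $\Omega\in\gm(\wedge^3A)$, let $\lv\Omega$
be the left-invariant $3$-vector field that has the same image as $\Omega$ in
$\wedge^3(T\gm|_M/TM)$. A \emph{quasi-Poisson structure} on $\gm$ is a pair
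$(\Pi,\Omega)$ with $\Pi\in\XX^2_{mult}(\gm)$,
$\frac12[\Pi,\Pi]=\rv\Omega-\lv\Omega$ and $[\Pi,\rv\Omega]=0$. A
\emph{quasi-Lie bialgebroid structure} on $A$ is a pair $(\delta,\Omega)$ with
$\delta\in\cala_2$, $\delta^2=[\Omega,\cdot\,]$ and $\delta\Omega=0$.

\begin{cor}[\cite{ILX}]
Under the hypotheses of Theorem \ref{thm:main}, the map
$(\Pi,\Omega)\mapsto(\delta_\Pi,\Omega)$ is a bijection from quasi-Poisson
structures on $\gm$ to quasi-Lie bialgebroid structures on $A$.
\end{cor}

\begin{proof}
The field $\lv\Omega$ commutes with every $\rv P$, and $M$ is coisotropic for
$\rv\Omega-\lv\Omega$. By Proposition \ref{prop:crit}, $\rv\Omega-\lv\Omega$ is
multiplicative, with differential $[\Omega,\cdot\,]$. For
$\Pi\in\XX^2_{mult}(\gm)$, the differential of $\frac12[\Pi,\Pi]$ is
$\delta_\Pi^2$, and $[\Pi,\rv\Omega]=\rv{\delta_\Pi\Omega}$. Hence the two sets
of conditions correspond under the bijection of Theorem \ref{thm:main}.
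\end{proof}

The case $\Omega=0$ is the theorem of Mackenzie and Xu \cite{MX00} on the
integration of Lie bialgebroids to Poisson groupoids.

\end{document}
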